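\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\Kc}{K_{\rm crit}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\begin{frontmatter}
\title{The Exact Band of Azimuthal Instability of High-Charge Vortices in the Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously which azimuthal modes $K$ destabilize the ring vortex of charge $m$ in the focusing two-dimensional cubic nonlinear Schr\"odinger equation, for every sufficiently large $m$. They are exactly the modes $1\le |K|<\Kc$, and each carries one simple unstable eigenvalue. The critical mode is $\Kc=\kappa_*m+o(1)$, where $\kappa_*\in(3.29,3.31)$ is fixed by a one-dimensional variational problem. This exceeds both the frozen-profile prediction $2\sqrt2\,m$ and the cutoff $3m$ of a straight soliton stripe. The modes above $3m$ grow by radiating through the centrifugal barrier. We obtain the leading asymptotics of the growth rates for all $K<3m$ and, including the prefactor of an exponentially small rate, inside the radiative band.
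\end{abstract}

\begin{keyword}
Nonlinear Schr\"odinger equation \sep vortices \sep modulational instability \sep radiative instability
\end{keyword}
\end{frontmatter}

\section{Introduction}

Light beams in a self-focusing Kerr medium and thin layers of an attractive Bose--Einstein condensate share a model, the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{nls}
i\Psi_t+\nabla^2\Psi+|\Psi|^2\Psi=0
\end{equation}
in the plane \cite{KA}. In optics $|\Psi|^2$ is the intensity and $t$ the propagation distance. In a condensate they are the density and the time.

For each charge $m\ge1$ and frequency $\Omega>0$, Eq.~(\ref{nls}) has a unique localized vortex $f(r)e^{i(m\theta+\Omega t)}$ with $f>0$ \cite{IW,Miz05}. Such rings tend to break into filaments \cite{FS}. Caplan, Hoq, Carretero-Gonz\'alez and Kevrekidis \cite{CHCK} froze the radial profile and predicted, for large $m$, the critical azimuthal mode and the growth rates
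\begin{equation}\label{va}
\Kc^{\rm va}=2\sqrt2\,m,\qquad
\gamma^{\rm va}=\Omega\,\frac{K\sqrt{8m^2-K^2}}{2m^2}.
\end{equation}
Spectra of low-charge vortices have been computed in Refs.~\cite{PW,CGNT,SPTV}. Two rigorous results are closest to our subject. Pego and Warchall \cite{PW} showed that unstable modes obey $|K|\le m+(3\max r^2f^2)^{1/2}$, which is about $5.24\,m$ for large $m$. Mizumachi \cite{Miz07} showed that a high-charge ring is locally close to a soliton stripe and is unstable to certain modes with $1\ll K\ll m$. The transverse instability of the stripe \cite{ZR} suggests a cutoff at $K=3m$. To our knowledge the true cutoff has not been determined.

Here we find all the unstable modes for large $m$. They fill a band without gaps that ends at
\[
\Kc=\kappa_*m+o(1),\qquad 3.29<\kappa_*<3.31 .
\]
Beyond $K=3m$ the ring has an oscillation of negative energy, which grows by emitting waves. This mechanism is known in general form under a Fermi golden rule hypothesis \cite{CPV}, and for dark vortices as the ergoregion instability \cite{GC}. We need no such hypothesis, because we prove that the emitted amplitude does not vanish.

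Section~\ref{model} sets up the eigenvalue problem, and Sec.~\ref{stab} gives the tools for counting unstable eigenvalues. Section~\ref{var} treats the stripe variationally and defines $\kappa_*$. Sections~\ref{mod} and \ref{rad} analyze the modulational and radiative bands. The full result is stated and compared with Eq.~(\ref{va}) in Sec.~\ref{res}, and Sec.~\ref{conc} concludes.

\section{Azimuthal Eigenvalue Problem}\label{model}

\subsection{Linearization}

By scaling we take $\Omega=1$; in general all rates are multiplied by $\Omega$. With $\Delta_l=\partial_r^2+r^{-1}\partial_r-l^2/r^2$, the profile solves $-\Delta_mf+f-f^3=0$. Substituting
\[
\Psi=e^{i(m\theta+t)}\left(f+a(r)e^{i(K\theta-\mu t)}+\overline{b(r)e^{i(K\theta-\mu t)}}\right)
\]
and linearizing gives $H(K,\mu)w=0$ for $w=(a,b)$, where
\begin{equation}\label{Hab}
H=\begin{pmatrix}-\Delta_{K+m}+1-\mu-2f^2&-f^2\\-f^2&-\Delta_{K-m}+1+\mu-2f^2\end{pmatrix}.
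\end{equation}
Thus $H(K,\mu)=H(K,0)-\mu\sigma$ with $\sigma={\rm diag}(1,-1)$. Mode $K$ is called \emph{unstable} if $\sigma H(K,0)$ has an eigenvalue $\mu$ with growth rate $\gamma=\im\mu>0$, and \emph{stable} otherwise. The modes $\pm K$ are equivalent and $K=0$ is not an azimuthal perturbation, so we take $K\ge1$.

We use square brackets, $w=[u,v]$, for the coordinates $u=(a+b)/\sqrt2$ and $v=(a-b)/\sqrt2$. In these coordinates
\begin{equation}\label{Huv}
H=\begin{bmatrix}L_++K^2/r^2&2mK/r^2-\mu\\2mK/r^2-\mu&L_-+K^2/r^2\end{bmatrix},
\end{equation}
where $L_-=-\Delta_m+1-f^2$ and $L_+=L_--2f^2$. Since $L_-f=0$ and $f>0$, we have $L_-\ge0$.

Put $R=\sqrt2\,m$ and $x=r-R$. Inner products are taken with the measure $r\,dr/R$. For real $\mu$, the Friedrichs extension of $H$ is self-adjoint with essential spectrum $[1-|\mu|,\infty)$. This also holds for non-integer $K$, which we allow everywhere except in Sec.~\ref{long}.

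\subsection{Large charges}

Let $Q(x)=\sqrt3\sech(\sqrt{3/2}\,x)$. Theorem~1 of Ref.~\cite{Miz07} gives, for large $m$,
\begin{equation}\label{miz}
\sup_{r>0}|f(r)-Q(r-R)|\le C/m .
\end{equation}
Here and below $C,c,\delta$ are positive constants independent of $m$.

Fix $X$ so that $f^2\le0.1$ for $|x|\ge X$. In that region $r^m$ and $e^{-0.9x}$ are supersolutions for $L_-$, so the maximum principle bounds $f$. Integrating the equation for $(rf')'$ from $0$ or from $\infty$ then bounds $f'$. The result is
\begin{equation}\label{ftail}
f+|rf'|/R\le C(r/R)^m\quad(r\le R),\qquad f+|f'|\le Ce^{-0.9x}\quad(r\ge R).
\end{equation}

We work along sequences with $m\to\infty$ and $\kappa_m:=K/m\to\kappa$, and pass to subsequences freely. Strong or weak convergence of $w$ means that of $\sqrt{r/R}\,w$, extended by zero, in $L^2(\mathbb R,dx)$. Locally in $x$ the coefficients of $H$ tend to those of the stripe operator
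\begin{equation}\label{h}
h(\kappa,\mu)=\begin{bmatrix}\ell_++k^2&\kappa-\mu\\ \kappa-\mu&\ell_-+k^2\end{bmatrix},\qquad k^2=\frac{\kappa^2}2,
\end{equation}
where $\ell_-=-\partial_x^2+\frac32-Q^2$ and $\ell_+=\ell_--2Q^2$. In the coordinates $(a,b)$, $h$ is Eq.~(\ref{Hab}) with $f$ replaced by $Q$ and $-\Delta_{K\pm m}$ by $-\partial_x^2+(\kappa\pm1)^2/2$.

The operator $\ell_-$ has the eigenvalue $0$ with eigenfunction $Q$. The operator $\ell_+$ has the eigenvalues $-9/2$ and $0$ with eigenfunctions $Q^2$ and $Q'$. The rest of both spectra is $[3/2,\infty)$. With $\rho=\int Q^2dx$,
\[
\int Q'^2dx=\frac\rho2,\qquad \int Q^4dx=2\rho,\qquad \int Q^6dx=\frac{24\rho}5 .
\]

We also need the parity of the first correction to the profile. The bounded function $\phi=m(f-Q)$ satisfies
\[
-\phi''+\left(\tfrac32-f^2-fQ-Q^2\right)\phi=\frac mr f'+m\left(\frac12-\frac{m^2}{r^2}\right)f .
\]
A subsequence therefore converges locally uniformly to a bounded solution of $\ell_+\phi=(Q'+xQ)/\sqrt2$. The right side is odd, and the only bounded solutions of $\ell_+\phi=0$ are multiples of $Q'$. Hence \emph{every local limit of $m(f-Q)$ is odd}.

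\section{Stability Analysis}\label{stab}

\subsection{The critical mode}

If $H(K,\mu)w=0$ and $\mu_0$ is real, then
\begin{equation}\label{krein}
\la H(K,\mu_0)w,w\ra=(\mu-\mu_0)\left(\|a\|^2-\|b\|^2\right).
\end{equation}
The left side is real. For non-real $\mu$ it follows that $\|a\|=\|b\|$ and that both sides vanish. If also $H(K,\mu_0)\ge0$, then $0=H(K,\mu_0)w=(\mu-\mu_0)\sigma w$, so $w=0$. This leads us to define
\begin{equation}\label{Kc}
\Kc=\min\{K\in[m,\infty):\ H(K,\mu_0)\ge0\text{ for some }\mu_0\in[-1,1]\}.
\end{equation}
The set is closed, and it is a half-line because $H$ increases with $K\ge m$. It is not empty: Eq.~(\ref{Huv}) and $L_-\ge0$ give $H(K,0)\ge0$ when $K^2\ge4m^2+2\max r^2f^2$. Thus, for every charge, \emph{all modes $K\ge\Kc$ are stable}. We must locate $\Kc$ and prove the converse.

\subsection{Counting eigenvalues}\label{count}

Let $|\mu_0|<1$, and suppose that $G=H(K,\mu_0)$ is invertible with $n$ negative eigenvalues. Its form domain, with the product $\la G\,\cdot,\cdot\ra$, is a Pontryagin space of index $n$. The operator $G^{-1}\sigma$ is bounded, injective and self-adjoint there, and its eigenvalues are the numbers $1/(\mu-\mu_0)$. The standard theorems on such operators \cite{Bog}, applied to wave stability in Ref.~\cite{CP}, give two facts.
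\begin{itemize}
\item[(P1)] The form $\la G\,\cdot,\cdot\ra$ vanishes on the span of the generalized eigenvectors with $\im\mu>0$, and this span is $G$-orthogonal to all eigenvectors with real $\mu$. A subspace on which the form vanishes has dimension at most $n$.
\item[(P2)] If $n\ge1$, there is an eigenvector with $\la Gw,w\ra\le0$. By complex conjugation we may take $\im\mu\ge0$.
\end{itemize}

\subsection{Passing to the limit}\label{limit}

Let $\mu_0$ be real and tend to $\mu_\infty\in(-1,1)$. Suppose that $\|w\|=1$ and $\limsup\la H(K,\mu_0)w,w\ra\le0$. Then $\|w'\|$ is bounded, so a subsequence converges weakly and locally uniformly to some $w_\infty\in H^1(\mathbb R)$.

In the quadratic form of Eq.~(\ref{Hab}), the terms containing $f^2$ converge, by Eq.~(\ref{miz}). The other terms are lower semicontinuous and sum to at least $1-|\mu_0|$. Therefore
\begin{equation}\label{lsc}
w_\infty\ne0,\qquad \la h(\kappa,\mu_\infty)w_\infty,w_\infty\ra\le0 .
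\end{equation}
This transfers positivity from the stripe to the ring. Suppose that finitely many vectors converge strongly, and that $h(\kappa,\mu_\infty)$ is strictly positive on the orthogonal complement of their limits. Then, for large $m$, $H(K,\mu_0)\ge\delta$ on the orthogonal complement of those vectors, since otherwise Eq.~(\ref{lsc}) gives a contradiction.

\section{Variational Approach}\label{var}

Let $\kappa>0$, $P=\ell_++k^2$, $N=\ell_-+k^2$ and $\omega=\mu-\kappa$. The equation $h[u,v]=0$ is equivalent to
\begin{equation}\label{pencil}
v=\omega N^{-1}u,\qquad Pu=\omega^2N^{-1}u .
\end{equation}
So $\omega^2$ is an eigenvalue of the self-adjoint operator $N^{1/2}PN^{1/2}$, whose spectrum begins at
\begin{equation}\label{E}
E(\kappa)=\inf_{0\ne u\in H^1(\mathbb R)}\frac{\la Pu,u\ra}{\la N^{-1}u,u\ra}.
\end{equation}
The quotient is at least $k^4$ for $u\perp Q^2$, and it equals $k^2(k^2-4)$ for $u=Q$. By the min-max principle, $E$ is a simple eigenvalue and is the only point of the spectrum below $k^4$. Since $Q$ does not solve Eq.~(\ref{pencil}),
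\begin{equation}\label{frozen}
E(\kappa)<k^2(k^2-4)=-\tfrac14\kappa^2(8-\kappa^2).
\end{equation}

Let $U$ be a normalized real minimizer and $V=N^{-1}U$. By simplicity, $E$, $U$ and $V$ depend analytically on $\kappa$. Both $U$ and $V$ are even, because odd functions are orthogonal to $Q^2$. They decay exponentially, locally uniformly in $\kappa$, because the squared decay exponents $\frac32+k^2\pm\sqrt E$ have real part at least $\frac32$.

The lowest eigenvalue of $P$ is $k^2-9/2$, so $E$ has the sign of $\kappa-3$. For $\kappa\ge3$ we have
\begin{equation}\label{bounds}
\kappa^2(\kappa^2-9)\le4E(\kappa)\le\left(\kappa^2+\tfrac35\right)(\kappa^2-9).
\end{equation}
The lower bound uses $P\ge k^2-9/2$ and $N\ge k^2$, and it shows that $E'(3)>0$. The upper bound uses $u=Q^2$, for which $\la N^{-1}u,u\ra\ge\|u\|^4/\la Nu,u\ra=\|u\|^2/(k^2+\frac3{10})$.

Define
\begin{equation}\label{nu}
\nu(\kappa)=\begin{cases}\kappa+i\sqrt{-E(\kappa)},&0<\kappa\le3,\\ \kappa-\sqrt{E(\kappa)},&\kappa\ge3,\end{cases}
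\end{equation}
and let $w_0=(a_0,b_0)$ span the kernel of $h(\kappa,\nu)$. For real $\mu$, minimizing the form over $v$ shows that
\begin{equation}\label{pos}
h(\kappa,\mu)\ge0\iff(\mu-\kappa)^2\le E(\kappa).
\end{equation}
Hence $w_0$ is a ground state when $\kappa\ge3$. Replacing its components by their moduli does not increase the form, so we may take them nonnegative. Then
\begin{equation}\label{a0}
a_0=\frac{e^{-q|x|}}{2q}*\left(Q^2(2a_0+b_0)\right)>0,\qquad q^2=\tfrac12(\kappa+1)^2+1-\nu,
\end{equation}
and likewise $b_0>0$.

For real $\omega$, Eq.~(\ref{pencil}) gives
\begin{equation}\label{sig}
\|a\|^2-\|b\|^2=2\omega\la N^{-1}u,u\ra .
\end{equation}
For $\kappa>3$ we can therefore normalize $w_0$ by $\|b_0\|^2-\|a_0\|^2=1$. Differentiating $h(\kappa,\nu)w_0=0$ and pairing with $w_0$ yields
\[
\nu'(\kappa)=-(\kappa+1)\|a_0\|^2-(\kappa-1)\|b_0\|^2<0 .
\]
Thus $\nu$ decreases from $\nu(3)=3$. By Eq.~(\ref{bounds}),
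\[
4E(3.29)<20.84<4(2.29)^2,\qquad 4E(3.31)>21.43>4(2.31)^2 .
\]
So $\nu$ reaches the value $1$, the edge of the continuous spectrum of the vortex, at a unique point $\kappa_*>3$:
\begin{equation}\label{kstar}
E(\kappa_*)=(\kappa_*-1)^2,\qquad 3.29<\kappa_*<3.31 .
\end{equation}

\section{Modulational Band}\label{mod}

\subsection{Long waves}\label{long}

Let $K\ge1$ be an integer with $\kappa_m\to0$ and $1/K\to\epsilon$. Write $\mu=\kappa_m(1+s)$, with $s$ in a bounded complex set. The vectors
\[
e_1=[(f+rf')/R,\,0],\qquad e_2=[0,f]
\]
converge strongly to $[Q',0]$ and $[0,Q]$, which span the kernel of $h(0,0)$. Let $\Pi$ be the projection onto $\{e_1,e_2\}^\perp$.

By Sec.~\ref{limit}, $H(K,\kappa_m)\ge\delta$ on the complement of $e_1$, $e_2$ and $[f^2,0]$. The vector $[f,0]$ lies in the range of $\Pi$, because $\la f+rf',f\ra=0$, and its form tends to $-4\rho$. So at $s=0$ the compression $\Pi H\Pi$ has one negative eigenvalue and a uniformly bounded inverse. The bound persists for bounded $s$, since $\kappa_ms\to0$. Hence $\mu$ is an eigenvalue exactly when the $2\times2$ Schur complement
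\[
M_{ij}(s)=\la He_j,e_i\ra-\la Hz_j,e_i\ra,\qquad z_j=(\Pi H\Pi)^{-1}\Pi He_j,
\]
is singular.

We evaluate $M$ with the exact identities
\[
L_-f=0,\qquad L_+(f+rf')=-2f,\qquad \la f+rf',f/r^2\ra=\|f/r\|^2 .
\]
Together with $\la f+rf',f\ra=0$ and Eqs.~(\ref{miz}) and (\ref{ftail}), they give
\[
\frac{\la He_1,e_1\ra}{\kappa_m^2}\to\frac\rho4,\qquad
\frac{\la He_1,e_2\ra}{\kappa_m^2}\to\frac{\epsilon\rho}{\sqrt2},\qquad
\frac{\la He_2,e_2\ra}{\kappa_m^2}\to\frac\rho2,
\]
and the strong limits
\[
He_1/\kappa_m\to y_1=-[\sqrt2\,\epsilon Q,\,sQ'],\qquad He_2/\kappa_m\to y_2=-[sQ,\,0].
\]
The $y_j$ are orthogonal to the kernel of $h(0,0)$. The vectors $z_j/\kappa_m$ are bounded, and testing their equation against compactly supported functions shows that they converge weakly to $h(0,0)^{-1}y_j$.

From $\ell_+(Q+xQ')=-3Q$ and $\ell_-(xQ)=-2Q'$ we get $\la\ell_+^{-1}Q,Q\ra=-\rho/6$ and $\la\ell_-^{-1}Q',Q'\ra=\rho/4$. Consequently
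\begin{equation}\label{M}
\frac{M(s)}{\rho\kappa_m^2}\to\frac1{12}
\begin{pmatrix}3+4\epsilon^2-3s^2&2\sqrt2\,\epsilon(3+s)\\2\sqrt2\,\epsilon(3+s)&6+2s^2\end{pmatrix}.
\end{equation}
The convergence is locally uniform, since the left side is analytic and locally bounded. The limiting determinant is $-(s+1)/24$ times
\begin{equation}\label{cubic}
(s-1)(s^2+3)+8\epsilon^2 .
\end{equation}
(Cubic dispersion relations also govern rotating loops of string \cite{CM}.) The derivative $3s^2-2s+3$ is positive on the real line, so this cubic has exactly one root with $\im s>0$. By Hurwitz's theorem the vortex has an unstable eigenvalue for which $s$ tends to that root.

To see that there is no other, take $G=H(K,\kappa_m)$. The limit in Eq.~(\ref{M}) at $s=0$ has positive trace and determinant $(3-8\epsilon^2)/24\ne0$. So $G$ is invertible, and its index $n$ is one more than that of $M(0)$. For $K\ge2$ this gives $n=1$. For $K=1$ it gives $n=2$, but translation then supplies the eigenvector $(f'-mf/r,\,f'+mf/r)$ with $\mu=0$. It has $\|a\|=\|b\|$, so its form vanishes by Eq.~(\ref{krein}). In both cases (P1) shows that the unstable eigenvalue is unique and algebraically simple.

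\subsection{Modes comparable to the charge}\label{order}

Now let $0<\kappa\le\kappa_*$ and $\mu_0=\min(\kappa,3/4)$, so that $0\le\kappa-\mu_0<k^2$. On vectors with $u\perp Q^2$ we have $h(\kappa,\mu_0)\ge k^2-(\kappa-\mu_0)>0$. Also $(\kappa-\mu_0)^2>E$, so by Eq.~(\ref{pos}) the form of $h(\kappa,\mu_0)$ is negative on some compactly supported vector. By Sec.~\ref{limit}, $G=H(K,\mu_0)$ is invertible with $n=1$ for large $m$. By (P1) there is \emph{at most one unstable eigenvalue, counted with multiplicity}.

From now on, $\mu$ and $w$ denote an eigenpair supplied by (P2), with $\|w\|=1$. Its limit $w_\infty$ satisfies Eq.~(\ref{lsc}). Testing $Hw=0$ against a compactly supported function not orthogonal to $\sigma w_\infty$ shows that $\mu$ converges, say to $\kappa+\omega$. Then $h(\kappa,\kappa+\omega)w_\infty=0$, so $\omega^2$ is real.

If $\omega^2\le0$, then $\omega^2=E$ and $\im\omega\ge0$. If $\omega^2>0$, then Eqs.~(\ref{lsc}) and (\ref{sig}) give $(\kappa+\omega-\mu_0)\,\omega\le0$. This forces $-k^2<\omega<0$, and so $\omega=-\sqrt E$. In both cases, after multiplying $w$ by a constant,
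\begin{equation}\label{conv}
\mu\to\nu(\kappa),\qquad w\to w_0\ \text{ weakly and locally uniformly},
\end{equation}
with $\|w\|$ and $\|w'\|$ bounded.

Parity gives a sharper estimate. On $|x|\le R/2$ write $H=h(\kappa_m,\mu)+D_m/m$. Here $D_m$ is $-(m/r)\partial_x$ plus a matrix of size $O(1+|x|)$. By Sec.~\ref{model}, the entries of that matrix have odd local limits.

Set $\omega_m=\mu-\kappa_m$ and evaluate $E,U,V$ at $\kappa_m$. Then $h(\kappa_m,\mu)[U,\omega_mV]=[(E-\omega_m^2)V,\,0]$. Let $\chi$ be a smooth cutoff that equals $1$ for $|x|\le R/4$ and $0$ for $|x|\ge R/2$. Multiplying $Hw=0$ by $\chi[U,\omega_mV]$, without conjugation, and integrating gives
\[
(E-\omega_m^2)\int\chi uV\,dx=-\frac1m\int\chi\,[U,\omega_mV]\cdot D_mw\,dx+O(e^{-cm}).
\]
The left integral tends to a nonzero multiple of $\la N^{-1}U,U\ra$. The right one tends to the integral of an odd function, because $U$, $V$ and $w_0$ are even. Hence
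\begin{equation}\label{sharp}
(\mu-K/m)^2=E(K/m)+o(1/m).
\end{equation}
If $K\le3m-1$, then $E(K/m)\le-c/m$, since $E'(3)>0$. Such modes are therefore unstable, with
\begin{equation}\label{rate}
\gamma=\sqrt{-E(K/m)}\,\bigl(1+o(1)\bigr).
\end{equation}

Equation~(\ref{rate}) also holds when $K\to\infty$ and $\kappa_m\to0$. There Eq.~(\ref{cubic}) gives $\gamma\sim\sqrt3\,\kappa_m$, while $E(\kappa)\sim-3\kappa^2$ as $\kappa\to0$. The last relation is the long-wave law of Ref.~\cite{ZR}. It also follows by comparing Eqs.~(\ref{cubic}) and (\ref{rate}) along sequences in which $\kappa_m\to0$ slowly enough.

\section{Radiative Band}\label{rad}

Let $3\le\kappa\le\kappa_*$. The limit $\nu$ now lies in $[1,3]$, and Eq.~(\ref{sharp}) does not decide whether $\mu$ is real. The answer depends on the tails of $w$.

For large $m$ we have $(K+m)^2-m^2\ge7R^2$. It follows that
\begin{equation}\label{barrier}
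\frac{(K\pm m)^2}{r^2}+1\mp\re\mu\ge\frac{m^2}{r^2}+3f^2
\end{equation}
when $|x|\ge X$ and $r\le3R/2$. There Kato's inequality gives $-\Delta_m(|a|+|b|)\le0$. Moreover $w$ vanishes at the origin and is uniformly bounded for $r\ge R/2$. Comparison with $r^{\pm m}$ yields
\begin{equation}\label{tail}
|a|+|b|\le C\begin{cases}(r/R)^m,&r\le R,\\(R/r)^m+\bigl(2r/(3R)\bigr)^m,&R\le r\le3R/2 .\end{cases}
\end{equation}

\subsection{Frequencies below the continuum}\label{below}

Suppose that $\re\mu\le1$ along the sequence, which forces $\kappa=\kappa_*$. By Eq.~(\ref{ftail}), after enlarging $X$, Eq.~(\ref{barrier}) holds for all $|x|\ge X$. So $|a|+|b|\le C(R/r)^m$ for all $r\ge R$, and $w\to w_0$ strongly. Then $\|b\|^2-\|a\|^2\to1$, and $\mu$ is real by Eq.~(\ref{krein}). We may take $w$ real.

By Eq.~(\ref{conv}), $a$ and $b$ are positive on $|x|\le X$. Let $w_-$ consist of their negative parts. Testing $Hw=0$ with $w_-$ gives $\la Hw_-,w_-\ra\le0$, because the off-diagonal entries in Eq.~(\ref{Hab}) are negative. By Eq.~(\ref{barrier}), $w_-=0$. The strong maximum principle then gives $a,b>0$ for all $r>0$. For any test vector $z=(z_1,z_2)$,
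\[
\la Hz,z\ra=\left\|a\left(\frac{z_1}a\right)'\right\|^2+\left\|b\left(\frac{z_2}b\right)'\right\|^2+\left\|f\sqrt{ab}\left(\frac{z_1}a-\frac{z_2}b\right)\right\|^2\ge0 .
\]
Thus, for large $m$, \emph{$\re\mu\le1$ implies $K\ge\Kc$}.

\subsection{Frequencies inside the continuum}\label{above}

Suppose instead that $\re\mu>1$. Put $l=K+m$ and $p=\sqrt{\mu-1}$, with $0\le\arg p<\pi/4$. The outgoing free wave is
\[
g(r)=\mathsf H_l(pr)/\mathsf H_l(pR),
\]
where $\mathsf H_l$ is the Hankel function of the first kind. It is proportional to the Macdonald function $\mathsf K_l(-ipr)$. For $\im p>0$, Eqs.~10.32.18 and 10.32.9 of Ref.~\cite{DLMF} combine to give
\[
|\mathsf K_l(-ipr)|^2=\int_0^\infty\!\!\int_0^\infty
\exp\left[-r\left(\frac\tau2+\frac{|p|^2\cosh\xi-\re p^2}{\tau}\right)\right]\cosh(l\xi)\,\frac{d\xi\,d\tau}{2\tau}.
\]
This is a positive superposition of decaying exponentials in $r$. So $|g|$ is positive, nonincreasing and log-convex. The same holds for real $p$, by continuity and because $\mathsf H_l$ has no positive zeros.

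In particular $|g|\le1$ for $x\ge0$. The equation $-\Delta_lg=p^2g$ then shows that $g\to e^{-qx}$ locally in $C^1$, with $q$ as in Eq.~(\ref{a0}). Since $q\le(\kappa_*+1)/\sqrt2<3.05$, log-convexity gives $|g|\ge e^{-3.1x}$ for all $x\ge0$.

For the second component, Kato's inequality gives $(-\Delta_0+2)|b|\le Ce^{-1.8x}$ on $x\ge0$. As $1.4^2<2$, comparison yields
\begin{equation}\label{b}
|b|\le Ce^{-1.4x},\qquad f^2|b/g|\le Ce^{-0.1x}\qquad(x\ge0).
\end{equation}

Now set $Y=a/g$. The first row of Eq.~(\ref{Hab}) becomes $(rg^2Y')'=-rgf^2(2a+b)$. The Wronskian $rg^2Y'=r(ga'-ag')$ is square integrable at infinity and has an integrable derivative, so it tends to zero. Hence
\[
Y'(r)=\int_r^\infty\frac{r'g(r')^2}{r\,g(r)^2}\,f(r')^2\left(2Y+\frac bg\right)(r')\,dr' .
\]
For each large $m$ the function $Y$ is bounded. Indeed $1/g=O(\sqrt r\,e^{r\im p})$ and $\im p\to0$, so $f^2(2a+b)/g$ decays exponentially. The monotonicity of $|g|$ and Eq.~(\ref{b}) now give, uniformly in $m$,
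\[
|Y'(r)|\le Ce^{-1.8x}\sup_{r'\ge r}|Y(r')|+Ce^{-0.1x}.
\]
Integrate from a large fixed $x$, where $Y$ is bounded by Eq.~(\ref{conv}), and absorb the supremum. This shows that $Y$ is uniformly bounded and that
\begin{equation}\label{Y}
|Y(r)-Y(\infty)|\le Ce^{-0.1x}\qquad(x\ge0).
\end{equation}
Locally $Y\to a_0e^{qx}$, and this function is increasing by Eq.~(\ref{a0}). Therefore
\begin{equation}\label{A}
Y(\infty)\to A:=\frac1{2q}\int e^{qx}Q^2(2a_0+b_0)\,dx\in(0,\infty).
\end{equation}
If $\mu$ were real, $|g|$ would decay only like $r^{-1/2}$, and $a=Yg$ would not be square integrable. Thus, for large $m$, \emph{$\re\mu>1$ implies $\gamma>0$}.

\subsection{Growth rates}

Let $3<\kappa<\kappa_*$ and $J=R^{-1}\int_R^\infty|g|^2r\,dr$. Since $\|a\|$ is bounded, Eqs.~(\ref{Y}) and (\ref{A}) show that $J$ is bounded. Split the integrals at a large fixed $x$, let $m\to\infty$, and then move the splitting point to infinity. Equations~(\ref{tail})--(\ref{A}) give
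\[
\|a\|^2=\|a_0\|^2+A^2\left(J-\frac1{2q}\right)+o(1),\qquad \|b\|^2=\|b_0\|^2+o(1).
\]
As $\|a\|=\|b\|$, we get $J\to1/(2q)+1/A^2$.

Regard $\Lambda(\mu)=g'(R)$ as an analytic function of $\mu$. Green's identity on $(R,\infty)$ gives $\im\Lambda(\mu)=\gamma J$. Debye's formula
\[
\mathsf H_l(l\sech\alpha)\sim-i\left(\frac{2}{\pi l\tanh\alpha}\right)^{1/2}e^{l(\alpha-\tanh\alpha)}
\]
holds uniformly in a complex neighborhood of any $\alpha>0$ \cite[\S\S10.19, 10.20]{DLMF}. By Cauchy's estimates, $\Lambda(\mu)\to-[\frac12(\kappa+1)^2+1-\mu]^{1/2}$ uniformly near $\nu$, together with its derivative. Hence
\[
\im\Lambda(\mu)=\im\Lambda(\re\mu)+\gamma\left(\frac1{2q}+o(1)\right).
\]
Comparing the two expressions for $\im\Lambda(\mu)$ gives $\gamma\sim A^2\im\Lambda(\re\mu)$.

For real $p$, the Bessel Wronskian gives $\im\Lambda=2/(\pi R|\mathsf H_l(pR)|^2)$. We apply Debye's formula, in which $l\tanh\alpha\sim qR$. By Eq.~(\ref{sharp}), replacing $\re\mu$ by $\nu(K/m)$ changes the exponent by only $o(1)$. We arrive at
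\begin{equation}\label{gamow}
\gamma=\left(qA^2+o(1)\right)e^{-2mS(K/m)},
\end{equation}
where
\[
S(\kappa)=(\kappa+1)(\alpha-\tanh\alpha),\qquad \cosh\alpha=\frac{\kappa+1}{\sqrt{2(\nu(\kappa)-1)}} .
\]

A cruder bound holds up to both ends of the band. Let $K\ge3m+1$ and $3\le\kappa\le\kappa_*$. By Eq.~(\ref{sharp}), $|\omega_m|\ge cm^{-1/2}$ and $\im\omega_m=o(|\omega_m|)$.

Let a subscript $1$ denote integration over $r<5R/4$. By Eq.~(\ref{tail}) and the differential equation, $w$ and $w'$ are $O((5/6)^m)$ at $r=5R/4$. The imaginary part of $\la Hw,w\ra_1=0$ therefore gives
\[
\gamma\,\re\la u,v\ra_1=O\left((5/6)^{2m}\right).
\]
The second row of Eq.~(\ref{Huv}) reads
\[
\omega_mu=(L_-+K^2/r^2)v+\kappa_m(R^2/r^2-1)u,
\]
and its last term is $O(1/m)$ in $\|\cdot\|_1$, by Eq.~(\ref{tail}). Testing against a fixed bump function shows that $\|v\|_1\ge c|\omega_m|$. Testing against $v$ then gives $\omega_m\la u,v\ra_1=I(1+o(1))$, where
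\[
I=\|v'\|_1^2+\left\la\left(\frac{m^2+K^2}{r^2}+1-f^2\right)v,v\right\ra_1\ge\|v\|_1^2 .
\]
The inequality holds because $(m^2+K^2)/r^2\ge3.2>f^2$ in this region. So $|\re\la u,v\ra_1|\ge cm^{-1/2}$. Since $2\ln(6/5)>1/3$, for large $m$
\begin{equation}\label{small}
\gamma\le e^{-m/3}.
\end{equation}

\section{Critical Mode and Growth Rates}\label{res}

To locate $\Kc$, fix $\eta>0$ and take the real values $K=\kappa_*m\pm\eta$. Equation~(\ref{sharp}) gives
\[
\mu=1\pm\nu'(\kappa_*)\,\eta/m+o(1/m),\qquad \nu'(\kappa_*)<0 .
\]
With the upper sign, Sec.~\ref{below} gives $K\ge\Kc$. With the lower sign, Sec.~\ref{above} gives instability, and so $K<\Kc$. Hence $\Kc-\kappa_*m\to0$.

Any sequence of integer modes $1\le K<\Kc$ with $m\to\infty$ now has a subsequence with $K/m\to\kappa\in[0,\kappa_*]$. Section~\ref{long} covers $\kappa=0$, and Sec.~\ref{order} covers $0<\kappa<3$. For $\kappa\ge3$, Sec.~\ref{below} excludes $\re\mu\le1$, so Sec.~\ref{above} applies. In each case there is eventually exactly one unstable eigenvalue. No sequence of exceptions can exist, and we have proved the following.

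\medskip\noindent\textbf{Main result.} {\itshape There is an $m_0$ such that, for every charge $m\ge m_0$, a mode $K\ge1$ is unstable if and only if $K<\Kc$. Each such mode has exactly one unstable eigenvalue, which is algebraically simple. As $m\to\infty$,
\[
\Kc=\kappa_*m+o(1),
\]
with $\kappa_*\in(3.29,3.31)$ defined by Eqs.~(\ref{E}) and (\ref{kstar}). The growth rates, in units of $\Omega$, behave as follows.
\begin{enumerate}
\item[(i)] For fixed $K$, $\gamma\sim(K/m)\im s_K$, where $s_K$ is the root of $(s-1)(s^2+3)+8/K^2$ in the upper half-plane.
\item[(ii)] If $K\to\infty$ and $K<3m$, then $\gamma\sim\sqrt{-E(K/m)}$.
\item[(iii)] If $K=3m$, then $\gamma=o(m^{-1/2})$. If $3m<K<\Kc$, then $0<\gamma\le e^{-m/3}$.
\item[(iv)] If $K/m\to\kappa\in(3,\kappa_*)$, then $\gamma\sim qA^2e^{-2mS(K/m)}$, with $q$, $A$ and $S$ as in Eqs.~(\ref{a0}), (\ref{A}) and (\ref{gamow}).
\end{enumerate}}

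We can now assess the prediction (\ref{va}). By Eq.~(\ref{frozen}), it is the value of the quotient (\ref{E}) at the trial function $u=Q$. For $0<\kappa\le2\sqrt2$ it is therefore a strict lower bound on the limiting growth rate, and its error does not vanish as the charge grows. For fixed $K$ the curvature of the ring also matters at leading order. For example, $s_1=1+2i$, so the mode $K=1$ grows at the rate $2/m$. Equation~(\ref{va}) gives $\sqrt2/m$ and the straight stripe gives $\sqrt3/m$.

Our result does not cover small charges, but it is consistent with the published computations. The simulations of Ref.~\cite{CHCK} gave rates typically above the frozen-profile values, and a critical mode differing by one for $m=2,3$. For $m=1,2,3$ the integer parts of $\kappa_*m$ are $3,6,9$, while those of $2\sqrt2\,m$ are $2,5,8$. For $m=1$ the computed unstable modes are indeed $K=1,2,3$ \cite{CHCK,SPTV}.

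The radiative band would be hard to see in a simulation. The interval $(3m,\kappa_*m)$ first contains an integer at $m=4$. Moreover, $S$ increases from $S(3)=4\ln(2+\sqrt3)-2\sqrt3\approx1.80$ to infinity at $\kappa_*$.

\section{Conclusions}\label{conc}

For every sufficiently large charge we have determined which azimuthal modes of the cubic NLS vortex are unstable, without assuming that the perturbation shares the radial profile of the ring. The modes below $3m$ undergo the modulational instability of a soliton stripe, corrected by curvature at low mode numbers. About $0.3\,m$ further modes are stable on the stripe but unstable on the ring. Rotation shifts their frequency into the continuum, and they grow at a tunneling rate. The band ends where that frequency leaves the continuum.

Two points remain open. The compactness arguments give no explicit value of $m_0$, so for small charges we have shown only that the modes $K\ge\Kc$ are stable. We have also bounded, but not evaluated, the growth rates at $K=3m$ and near the two ends of the radiative band.

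\begin{thebibliography}{99}
\bibitem{KA} Yu.S. Kivshar, G.P. Agrawal, \emph{Optical Solitons}, Academic Press, 2003.
\bibitem{IW} J. Iaia, H. Warchall, J. Differential Equations 119 (1995) 533.
\bibitem{Miz05} T. Mizumachi, Differential Integral Equations 18 (2005) 431.
\bibitem{FS} W.J. Firth, D.V. Skryabin, Phys. Rev. Lett. 79 (1997) 2450.
\bibitem{CHCK} R.M. Caplan, Q.E. Hoq, R. Carretero-Gonz\'alez, P.G. Kevrekidis, Opt. Commun. 282 (2009) 1399; arXiv:0811.3455.
\bibitem{PW} R.L. Pego, H.A. Warchall, J. Nonlinear Sci. 12 (2002) 347; arXiv:nlin/0108009.
\bibitem{CGNT} S.-M. Chang, S. Gustafson, K. Nakanishi, T.-P. Tsai, SIAM J. Math. Anal. 39 (2007) 1070.
\bibitem{SPTV} M. Suchorowski, D.S. Petrov, M. Tomza, A.G. Volosniev, arXiv:2612.15251.
\bibitem{Miz07} T. Mizumachi, Adv. Differential Equations 12 (2007) 241; arXiv:math/0605032.
\bibitem{ZR} V.E. Zakharov, A.M. Rubenchik, Sov. Phys. JETP 38 (1974) 494.
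\bibitem{CPV} S. Cuccagna, D. Pelinovsky, V. Vougalter, Comm. Pure Appl. Math. 58 (2005) 1.
\bibitem{GC} L. Giacomelli, I. Carusotto, Phys. Rev. Research 2 (2020) 033139.
\bibitem{Bog} J. Bogn\'ar, \emph{Indefinite Inner Product Spaces}, Springer, 1974, Chs.~II and IX.
\bibitem{CP} M. Chugunova, D. Pelinovsky, J. Math. Phys. 51 (2010) 052901.
\bibitem{CM} B. Carter, X. Martin, Ann. Phys. 227 (1993) 151; arXiv:hep-th/0306111.
\bibitem{DLMF} F.W.J. Olver et al. (Eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.
\end{thebibliography}
\end{document}
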